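\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\diag}{diag}

\title[The exact norm of dilations on modulation spaces]
{The exact norm of dilations and metaplectic operators on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the operator norm of the dilation $D_A:f(t)\mapsto f(At)$ on the
modulation space $M^{p,q}$ with the Gaussian window, for every invertible
matrix $A$ and all $0<p,q\le\infty$. The dilation estimates of Sugimoto and
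Tomita, and their later matrix versions, turn out to be identities for the
operator norm, with constant one. We also compute the norm of a scalar
dilation between two different modulation spaces, except in an explicit range
of exponents. As an application, we obtain the norm of every metaplectic
operator from $M^{p_0,p_0}$ to $M^{p_1,p_1}$ for $p_0\le p_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Feichtinger's modulation spaces $M^{p,q}$ \cite{F} measure a function by a
mixed Lebesgue norm of its short-time Fourier transform. They are now standard
in time-frequency analysis and in the study of dispersive equations; see
\cite{G} for the general theory. Since the window fixes a unit of length, their
norms are not homogeneous under $D_\lambda f(t)=f(\lambda t)$.

Sugimoto and Tomita \cite{ST} found the best power of $\lambda$ that bounds the
norm of $D_\lambda$ on $M^{p,q}(\R^n)$ for $1\le p,q\le\infty$. Their theorem
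was extended to symmetric matrices by Cordero and Nicola \cite{CN}, to weighted
spaces by Cordero and Okoudjou \cite{CO}, and to exponents below one by Han and
Wang \cite{HW}. The strongest unweighted result we know is that of Guo, Luo and
Zhao \cite[Theorem 1.1]{GLZ}. Put
\[
\Gamma_{p,q}(\lambda)=\max\{\lambda^{-1/p},\ \lambda^{1/q-1},\
\lambda^{-2/p+1/q}\}.
\]
They proved that, if $1\le p,q\le\infty$ and $A\in GL(n,\R)$ has singular values
$\lambda_1,\dots,\lambda_n$, then
\begin{equation}\label{GLZ}
C_1\prod_{j=1}^n\Gamma_{p,q}(\lambda_j)\le\|D_A\|_{M^{p,q}\to M^{p,q}}
\le C_2\prod_{j=1}^n\Gamma_{p,q}(\lambda_j)
\end{equation}
with unspecified constants $C_1,C_2>0$. These constants come from changes of
window, equivalent discrete norms and interpolation. Our aim is to find the
norm itself.

We first fix the norm and the indexes. Throughout the paper,
$g(t)=e^{-|t|^2/2}$ and
\begin{gather*}
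Vf(x,\xi)=\int_{\R^n}f(t)\,g(t-x)\,e^{-i\xi\cdot t}\,dt,\\
\|f\|_{M^{p,q}}=N_{p,q}\|Vf\|_{L^{p,q}},\qquad
N_{p,q}=(p/2\pi)^{n/(2p)}(q/2\pi)^{n/(2q)}.
\end{gather*}
A factor of $N_{p,q}$ is $1$ when its exponent $p$ or $q$ is infinite. The
number $N_{p,q}$ only serves to shorten the formulas for maps between different
spaces. We write $\alpha=1/p$, $\beta=1/q$, and likewise $\alpha_i=1/p_i$,
$\beta_i=1/q_i$. Let
\[
\mu_1=\max\{-\alpha,\,\beta-1,\,\beta-2\alpha\},\qquad
\mu_2=\min\{-\alpha,\,\beta-1,\,\beta-2\alpha\},
\]
so that $\Gamma_{p,q}(\lambda)$ is $\lambda^{\mu_1}$ for $\lambda\ge1$ and
$\lambda^{\mu_2}$ for $\lambda\le1$. We use the regions of \cite{ST}, extended
to all $(\alpha,\beta)\in[0,\infty)^2$:
\begin{alignat*}{2}
&I_1:\ \max(\alpha,1-\alpha)\le\beta,&\qquad
&I_1^*:\ \min(\alpha,1-\alpha)\ge\beta,\\
&I_2:\ \max(\beta,1/2)\le1-\alpha,&\qquad
&I_2^*:\ \min(\beta,1/2)\ge1-\alpha,\\
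&I_3:\ \max(\beta,1/2)\le\alpha,&\qquad
&I_3^*:\ \min(\beta,1/2)\ge\alpha.
\end{alignat*}

The first theorem says that \eqref{GLZ} holds with $C_1=C_2=1$, and in the full
range of exponents.

\begin{thm}\label{T1}
Let $0<p,q\le\infty$, and let $A\in GL(n,\R)$ have singular values
$\lambda_1,\dots,\lambda_n$. Then
\[
\|D_A\|_{M^{p,q}\to M^{p,q}}=\prod_{j=1}^n\Gamma_{p,q}(\lambda_j).
\]
In particular, the norm of $D_\lambda$ equals $\lambda^{n\mu_1}$ for
$\lambda\ge1$ and $\lambda^{n\mu_2}$ for $0<\lambda\le1$.
\end{thm}

Thus, for each $f\in M^{p,q}$, the function
$\lambda^{-n\mu_1}\|D_\lambda f\|_{M^{p,q}}$ is nonincreasing on $(0,\infty)$
and $\lambda^{-n\mu_2}\|D_\lambda f\|_{M^{p,q}}$ is nondecreasing. No other
window gives $D_\lambda$ a smaller norm (Remark \ref{R1}).

It was observed in \cite{ST} that the dilates of the Gauss function do not
always exhibit the critical order. The situation changes if we allow all the
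functions $e^{-\zeta|t|^2/2}$ with $\operatorname{Re}\zeta>0$: they give the
exact norm as a supremum. The second theorem shows that this persists between
different spaces. Let
\[
\Sigma=\{(a,c):a\ge0,\ c\ge0,\ a+c\le1\},
\]
and define on $\Sigma$
\begin{equation}\label{EJ}
E_\lambda=(1-a-ac)+2\lambda^2ac+\lambda^4a(1-c),\qquad
J_\lambda=c+\lambda^2(1-c).
\end{equation}
Both are convex combinations of powers of $\lambda$, hence positive. With the
convention $0^0=1$, put
\[
K_\lambda(a,c)=a^{(\alpha_0-\alpha_1)/2}\,c^{(\beta_0-\beta_1)/2}\,
\lambda^{-\alpha_1}E_\lambda^{\alpha_1/2-1/4}J_\lambda^{(\beta_1-\alpha_1)/2}.
\]

\begin{thm}\label{T2}
Let $0<p_0\le p_1\le\infty$, $0<q_0\le q_1\le\infty$ and $\lambda>0$. Assume one
of the following{\rm :}
\begin{enumerate}
\item[(a)] $\lambda\ge1$ and $(\alpha_0,\beta_0)\in I_2^*$, or
$\lambda\le1$ and $(\alpha_1,\beta_1)\in I_2$;
\item[(b)] $\lambda\ge1$ and $(\alpha_1,\beta_1)\in I_1^*$, or
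$\lambda\le1$ and $(\alpha_0,\beta_0)\in I_1$;
\item[(c)] $\lambda\ge1$ and $(\alpha_0,\beta_0)\in I_3^*$, or
$\lambda\le1$ and $(\alpha_1,\beta_1)\in I_3$.
\end{enumerate}
Then
\[
\|D_\lambda\|_{M^{p_0,q_0}\to M^{p_1,q_1}}
=\sup_{\operatorname{Re}\zeta>0}
\frac{\|D_\lambda e^{-\zeta|t|^2/2}\|_{M^{p_1,q_1}}}
{\|e^{-\zeta|t|^2/2}\|_{M^{p_0,q_0}}}
=\max_{\Sigma}K_\lambda^{\,n}.
\]
In cases {\rm (a)} and {\rm (b)}, it suffices to take $\zeta$ real and $a+c=1$.
\end{thm}

The only parameters not covered by (a)--(c) are
\begin{align*}
&\lambda>1\quad\text{and}\quad
\alpha_1<\beta_1\le\beta_0<\min(\alpha_0,1-\alpha_0),\\
&\lambda<1\quad\text{and}\quad
\max(\alpha_1,1-\alpha_1)<\beta_1\le\beta_0<\alpha_0.
\end{align*}
There $\max_\Sigma K_\lambda^n$ is still a lower bound, and we do not know
whether it is the norm. The case $\lambda=1$ is always covered. It gives the
best constant in the inclusion $M^{p_0,q_0}\hookrightarrow M^{p_1,q_1}$, namely
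\[
\left(\frac{\delta_1^{\delta_1}\,\delta_2^{\delta_2}}
{(\delta_1+\delta_2)^{\delta_1+\delta_2}}\right)^{n/2},\qquad
\delta_1=\alpha_0-\alpha_1,\quad\delta_2=\beta_0-\beta_1.
\]
When $p_0=q_0$ and $p_1=q_1$, this constant is known: it expresses the
contractive inclusion between Fock spaces (Janson \cite{J}, Carlen \cite{C}).
For sharp bounds of the short-time Fourier transform in terms of Lebesgue norms,
see Lieb \cite{L} and Dias, Luef and Prata \cite{DLP}.

Our application concerns metaplectic operators on $M^p=M^{p,p}$. Their
boundedness on modulation spaces was characterized by F\"uhr and Shafkulovska
\cite{FS}; see Dong and Zhu \cite{DZ} for the Fock space setting. Cauli, Nicola
and Tabacco \cite{CNT} obtained the sharp decay of their norms from $M^1$ to
$M^\infty$, up to a constant. The next theorem gives the exact norms.

\begin{thm}\label{T3}
Let $0<p_0\le p_1\le\infty$. Let $\widehat S$ be a metaplectic operator whose
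symplectic matrix $S$ has singular values $\sigma_1^{\pm1},\dots,\sigma_n^{\pm1}$,
where $\sigma_j\ge1$. Then
\[
\|\widehat S\|_{M^{p_0}\to M^{p_1}}=\prod_{j=1}^nk(\sigma_j),\qquad
k(\sigma)=\sup_{y\in\R}
\frac{(2\cosh(y+\log\sigma))^{1/p_1-1/2}}{(2\cosh y)^{1/p_0-1/2}}.
\]
In particular, the following are true{\rm :}
\begin{enumerate}
\item $\|\widehat S\|_{M^p\to M^p}=(\sigma_1\cdots\sigma_n)^{|1/p-1/2|}$ for
$0<p\le\infty$.
\item $\|\widehat S\|_{M^p\to M^{p'}}
=\prod_j(2+\sigma_j+\sigma_j^{-1})^{1/2-1/p}$ for $1\le p\le2$,
where $1/p+1/p'=1$.
\end{enumerate}
\end{thm}

For the Schr\"odinger propagator $e^{is\Delta}$ all $\sigma_j$ equal
$|s|+\sqrt{1+s^2}$. Hence, for example,
\[
\|e^{is\Delta}\|_{M^p\to M^p}=\big(|s|+\sqrt{1+s^2}\big)^{n|1/p-1/2|}.
\]

The proofs use neither interpolation nor duality. We differentiate the norm
along the dilation, and find that its logarithmic derivative in each coordinate
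is a convex combination of $-\alpha$, $\beta-1$ and $\beta-2\alpha$. The weights
are built from Fisher informations. They are controlled by a mixed-norm version
of Carlen's identity for entire functions \cite{C}. For Theorem \ref{T2} we also
differentiate in the exponents and use the logarithmic Sobolev inequality. This
idea is due to Gross \cite{Gr}, and Carlen combined it with his identity to treat
Fock spaces. The new points are the formula for the derivative along dilations,
the splitting of the Fisher information that fits the mixed norm, and the choice
of a curve along which $\lambda$, $p$ and $q$ move together.

Section \ref{s2} contains the preliminary lemmas. Theorems \ref{T1}, \ref{T2}
and \ref{T3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}
respectively.

\section{Preliminaries}\label{s2}

For $0<p,q\le\infty$ we set
\[
\|F\|_{L^{p,q}}=\bigg\{\int_{\R^n}\bigg(\int_{\R^n}|F(x,\xi)|^p\,dx
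\bigg)^{q/p}d\xi\bigg\}^{1/q},
\]
with essential suprema for infinite exponents. The power $\min(1,p,q)$ of this
quasi-norm is subadditive. The space $M^{p,q}(\R^n)$ consists of the
$f\in\calS'(\R^n)$ with $Vf\in L^{p,q}$. The norm of a tensor product of
functions of one variable is the product of their norms.

We use three facts from \cite[Section 11.2]{G}. If $f\in\calS'$, then $Vf$ is
continuous and grows at most polynomially. If $\psi\in\calS$, then
$V\psi\in\calS(\R^{2n})$. Finally,
\begin{equation}\label{inv}
\langle f,\psi\rangle=(2\pi)^{-n}\|g\|_{L^2}^{-2}
\int_{\R^{2n}}Vf\,\overline{V\psi}\,dx\,d\xi .
\end{equation}
Directly from the definition,
\begin{equation}\label{hol}
Vf(x,\xi)=e^{-|x|^2/2}Hf(x-i\xi),\qquad
Hf(z)=\int_{\R^n}f(t)\,e^{-|t|^2/2+t\cdot z}\,dt,
\end{equation}
where $Hf$ is entire on $\C^n$, and
\begin{equation}\label{rules}
V[t_jf]=i\partial_{\xi_j}Vf=(\partial_{x_j}+x_j)Vf,\qquad
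V[\partial_jf]=(\partial_{x_j}+i\xi_j)Vf.
\end{equation}

Let $\calP$ be the set of products of a polynomial with $g$. For $\tau\in\R^n$
let $f^\tau(t)=f(e^{\tau_1}t_1,\dots,e^{\tau_n}t_n)$. A Gaussian integral gives
\begin{equation}\label{Vg}
|V[g^\tau](x,\xi)|=\prod_{j=1}^n\Big(\frac{2\pi}{1+e^{2\tau_j}}\Big)^{1/2}
\exp\Big(-\frac{e^{2\tau_j}x_j^2+\xi_j^2}{2(1+e^{2\tau_j})}\Big).
\end{equation}
Since $V[g^\tau]$ is the exponential of a quadratic polynomial, \eqref{rules}
shows that
\begin{equation}\label{Pi}
V[f^\tau]=\Pi_\tau\,V[g^\tau]\qquad(f\in\calP),
\end{equation}
where $\Pi_\tau$ is a polynomial in $(x,\xi)$ of bounded degree whose
coefficients are smooth in $\tau$.

The first lemma reduces our estimates to $\calP$ and to finite exponents without
loss in the constant.

\begin{lem}\label{red}
Let $\tau\in\R^n$. Then the following are true{\rm :}
\begin{enumerate}
\item If $f\in\calP$, then $\|f^\tau\|_{M^{p,q}}$ is continuous in
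$(\alpha,\beta)\in[0,\infty)^2$.
\item If $\|f^\tau\|_{M^{p_1,q_1}}\le C_0\|f\|_{M^{p_0,q_0}}$ for all
$f\in\calP$, then the same inequality holds for all $f\in M^{p_0,q_0}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{Vg} and \eqref{Pi}, $|V[f^\tau]|$ is continuous and has Gaussian
decay. So there is $\kappa>0$ such that, for every $\epsilon>0$, it differs by
at most $\epsilon e^{-\kappa(|x|^2+|\xi|^2)}$ from a compactly supported step
function on a cubic grid. The mixed norm of the step function is continuous in
$(\alpha,\beta)$. That of the error is $O(\epsilon)$, locally uniformly in
$(\alpha,\beta)$. The factor $N_{p,q}$ is continuous too.

(2) Let $Bf(z)=e^{-z\cdot z/4}Hf(z)$ be the Bargmann transform. With $z=x-i\xi$,
\[
Vf(x,\xi)=e^{-|z|^2/4-ix\cdot\xi/2}Bf(z).
\]
For a multi-index $\gamma$, $B[t^\gamma g]$ is $\pi^{n/2}(z/2)^\gamma$ plus terms
of lower degree. Hence $B$ maps $\calP$ onto the polynomials.

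Let $f\in M^{p_0,q_0}$, and expand $F=Bf=\sum_jF_j$ in homogeneous polynomials.
We have $|F(z)|\le C(1+|z|)^Ne^{|z|^2/4}$ for some $C,N\ge0$. Let $0<r<R<1$.
Cauchy's estimate for $w\mapsto F(wz)$ on $|w|=R$ gives
\[
r^j|F_j(z)|e^{-|z|^2/4}\le C(r/R)^j(1+|z|)^Ne^{-(1-R^2)|z|^2/4}.
\]
Therefore $e^{-|z|^2/4}\sum_jr^jF_j(z)$ converges to $e^{-|z|^2/4}F(rz)$
uniformly and in $L^{p_0,q_0}$. Moreover,
\[
e^{-|z|^2/4}|F(rz)|\le|Vf(rx,r\xi)|,
\]
and the right side has $L^{p_0,q_0}$-norm
$r^{-n(\alpha_0+\beta_0)}\|Vf\|_{L^{p_0,q_0}}$.

Letting $r\to1$ and taking sufficiently long partial sums, we obtain
$f_k\in\calP$ with
\[
\limsup_k\|f_k\|_{M^{p_0,q_0}}\le\|f\|_{M^{p_0,q_0}},
\]
such that $Vf_k\to Vf$ pointwise with a uniform polynomial bound. By
\eqref{inv}, $f_k\to f$ weakly in $\calS'$. Hence $V[f_k^\tau]\to V[f^\tau]$
pointwise, and Fatou's lemma gives the assertion.
\end{proof}

Next we compute the norms of complex Gaussians. Let $\Sigma_+$ be the part of
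$\Sigma$ where $a>0$ and $c>0$. For $\omega=(a,c)\in\Sigma$ and
$\lambda=e^\tau$, $\tau\in\R$, define
\begin{equation}\label{flow}
a(\tau)=\frac{\lambda^2J_\lambda}{E_\lambda}\,a,\qquad
c(\tau)=\frac{c}{J_\lambda}.
\end{equation}
Expanding \eqref{EJ} gives $(1-c)E_\lambda-aJ_\lambda^2=1-a-c$, and hence
\begin{equation}\label{side}
1-a(\tau)-c(\tau)=\frac{\lambda^2(1-a-c)}{E_\lambda J_\lambda}.
\end{equation}
For $\omega\in\Sigma_+$ put
\[
G_\omega(\tau,\alpha,\beta)=-\frac14\log E_\lambda
-\frac\alpha2\log a(\tau)-\frac\beta2\log c(\tau).
\]
We also introduce the affine function
\begin{equation}\label{ell}
\ell(a,c)=(2\alpha-1)a+(\alpha-\beta)c+\beta-2\alpha .
\end{equation}
Its values at the vertices $(0,1)$, $(1,0)$, $(0,0)$ of $\Sigma$ are $-\alpha$,
$\beta-1$, $\beta-2\alpha$.

\begin{lem}\label{gauss}
Let $n=1$ and $\omega\in\Sigma_+$. There are $\zeta\in\C$ with
$\operatorname{Re}\zeta>0$ and a constant $C_\omega>0$ such that
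\[
\|D_{e^\tau}e^{-\zeta t^2/2}\|_{M^{p,q}}=C_\omega\,e^{G_\omega(\tau,\alpha,\beta)}
\]
for all $\tau,p,q$. If $a+c=1$, then $\zeta$ is real. Moreover,
\begin{gather}
\partial_\tau G_\omega=\ell(a(\tau),c(\tau)),\quad
\partial_\alpha G_\omega=-\tfrac12\log a(\tau),\quad
\partial_\beta G_\omega=-\tfrac12\log c(\tau),\label{dG}\\
G_\omega(\log\lambda,\alpha_1,\beta_1)-G_\omega(0,\alpha_0,\beta_0)
=\log K_\lambda(\omega).\label{GK}
\end{gather}
\end{lem}

\begin{proof}
For $\rho=\operatorname{Re}\zeta>0$, write $|\zeta|^2=\rho\eta$ and
$d=|1+\zeta|^2=1+2\rho+\rho\eta$. Every pair $0<\rho\le\eta$ occurs, and
$\rho=\eta$ means that $\zeta$ is real. We have
\[
V[e^{-\zeta t^2/2}](x,\xi)=\Big(\frac{2\pi}{1+\zeta}\Big)^{1/2}
\exp\Big(-\frac{x^2}2+\frac{(x-i\xi)^2}{2(1+\zeta)}\Big).
\]
By completing the square, its modulus is
\[
\sqrt{2\pi}\,d^{-1/4}\exp\Big(-\frac{a'}2(x-\kappa\xi)^2-\frac{c'}2\xi^2\Big),
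\qquad a'=\frac{\rho(1+\eta)}d,\quad c'=\frac1{1+\eta},
\]
with some $\kappa\in\R$. The $M^{p,q}$-norm is therefore
$\sqrt{2\pi}\,d^{-1/4}(a')^{-\alpha/2}(c')^{-\beta/2}$.

Choose $\rho=ac/(1-a-ac)$ and $\eta=(1-c)/c$. This is allowed, since
$1-a-ac>0$ on $\Sigma_+$ and
\[
\eta-\rho=\frac{1-a-c}{c(1-a-ac)}\ge0.
\]
The dilation $D_\lambda$ multiplies $\rho$ and $\eta$ by $\lambda^2$. After
dilation, $d=E_\lambda/(1-a-ac)$, $a'=a(\tau)$ and $c'=c(\tau)$. This proves the
formula for the norm.

From \eqref{EJ} we get $\partial_\tau\log E_\lambda=4a(\tau)$ and
$\partial_\tau\log J_\lambda=2(1-c(\tau))$, which give \eqref{dG}. Finally,
\eqref{GK} follows from \eqref{flow} and $E_1=J_1=1$.
\end{proof}

The last lemma is the logarithmic Sobolev inequality in Stam's form.

\begin{lem}[\cite{S}, \cite{Gr}]\label{LSI}
Let $\nu$ be a smooth positive probability density on $\R^n$ with finite second
moment, and suppose that $\mathcal I_j=\int(\partial_j\log\nu)^2\,\nu<\infty$ for
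all $j$. Then
\[
-\int\nu\log\nu\ge\frac12\sum_{j=1}^n\log\frac{2\pi e}{\mathcal I_j}.
\]
\end{lem}

The usual statement has $\frac n2\log(2\pi en/\sum_j\mathcal I_j)$ on the right.
The form above follows by rescaling the coordinates so that every $\mathcal I_j$
equals $1$.

\section{The norm of dilations on a modulation space}\label{s3}

This section is devoted to Theorem \ref{T1}. Fix $f\in\calP$ and $\epsilon>0$.
To avoid the zeros of $V[f^\tau]$, we work with the $\C^2$-valued function
\[
W=(V[f^\tau],\ \epsilon V[g^\tau]),\qquad\phi=\log|W|.
\]
For $0<p,q<\infty$ define
\begin{gather*}
h(\xi)=\frac1p\log\int e^{p\phi(x,\xi)}\,dx,\qquad
\Psi=\frac1q\log\int e^{qh(\xi)}\,d\xi,\\
\Phi(\tau,\alpha,\beta)=\Psi+\log N_{p,q}.
\end{gather*}
By dominated convergence, $e^\Phi\to\|f^\tau\|_{M^{p,q}}$ as $\epsilon\to0$.

By \eqref{Pi},
\[
\phi=\tfrac12\log(|\Pi_\tau|^2+\epsilon^2)+\log|V[g^\tau]|.
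\]
Thus $\phi$ is smooth, and $\phi$ and its derivatives grow at most polynomially
in $(x,\xi)$. The function $e^\phi$ lies between a positive constant and a
polynomial times the Gaussian \eqref{Vg}, which is a function of $x$ times a
function of $\xi$. It follows that $h$ and its derivatives in $\xi$, $\tau$ and
$\alpha$ grow at most polynomially, and that $e^h$ has Gaussian decay. These
bounds are locally uniform in
$(\tau,\alpha,\beta)\in\R^n\times(0,\infty)^2$. Hence $\Phi$ is $C^1$ on this
set, and the differentiations under the integral sign and integrations by parts
below are justified.

When an index $j$ is fixed, the subscripts $x$ and $\xi$ denote derivatives in
$x_j$ and $\xi_j$.

\begin{lem}\label{pde}
For each $j$ we have
\begin{gather}
\phi_{xx}+\phi_{\xi\xi}\ge-1,\label{sub}\\
\partial_{\tau_j}\phi=\tfrac12(\phi_{xx}-\phi_{\xi\xi})+\phi_x^2-\phi_\xi^2
+x_j\phi_x-\xi_j\phi_\xi-\tfrac12.\label{evol}
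\end{gather}
\end{lem}

\begin{proof}
By \eqref{hol}, $W=e^{-|x|^2/2}F(x-i\xi)$, where $F$ is a $\C^2$-valued entire
function without zeros. Since $\log|F|$ is subharmonic in each complex variable,
\eqref{sub} holds.

Let $U=|W|^2=e^{-|x|^2}|F|^2$, and let $F'$ be the derivative of $F$ in $z_j$.
Then
\begin{align*}
U_{xx}+U_{\xi\xi}
&=e^{-|x|^2}\big(4|F'|^2-8x_j\operatorname{Re}\langle F',F\rangle
+(4x_j^2-2)|F|^2\big)\\
&=4|W_x|^2-2U.
\end{align*}
On the other hand, $\partial_{\tau_j}f^\tau=t_j\partial_jf^\tau$, and the same is
true for $g^\tau$. So \eqref{rules} gives
\[
\partial_{\tau_j}W=i(W_x+i\xi_jW)_\xi
=(W_x+x_jW)_x-W-\xi_jW_\xi=W_{xx}+x_jW_x-\xi_jW_\xi .
\]
Combining the two identities, we get
\begin{align*}
\partial_{\tau_j}U&=U_{xx}-2|W_x|^2+x_jU_x-\xi_jU_\xi\\
&=\tfrac12(U_{xx}-U_{\xi\xi})-U+x_jU_x-\xi_jU_\xi .
\end{align*}
Substituting $U=e^{2\phi}$ gives \eqref{evol}.
\end{proof}

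The mixed norm determines the probability densities
\[
\nu(x\,|\,\xi)=e^{p(\phi(x,\xi)-h(\xi))},\qquad\nu_0(\xi)=e^{q(h(\xi)-\Psi)}
\]
in $x$ and in $\xi$. Let $\E$ denote integration against
$\nu(x\,|\,\xi)\,\nu_0(\xi)\,dx\,d\xi$. For each $j$ set
\begin{gather}
X_j=p\,\E[\phi_x^2],\qquad Y_j=p\,\E[(\phi_\xi-h_\xi)^2],\qquad
Z_j=q\,\E[h_\xi^2],\nonumber\\
a_j=\tfrac12(1+X_j-Y_j-Z_j),\qquad c_j=Z_j.\label{ajcj}
\end{gather}
These numbers depend on $(\tau,\alpha,\beta)$. The following lemma is the main
step of the paper.

\begin{lem}\label{key}
For each $j$ we have $(a_j,c_j)\in\Sigma_+$, $0<X_j\le a_j$, and
\[
\partial_{\tau_j}\Phi=\ell(a_j,c_j).
\]
\end{lem}

\begin{proof}
The logarithm of the density $\nu\nu_0$ has derivative $p\phi_x$ in $x_j$ and
$p(\phi_\xi-h_\xi)+qh_\xi$ in $\xi_j$. Also,
\[
h_\xi=\int\phi_\xi\,\nu(x\,|\,\xi)\,dx,
\]
so $\phi_\xi-h_\xi$ is orthogonal, with respect to $\E$, to functions of $\xi$
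alone. Using this orthogonality and integrating by parts, we find
\begin{alignat*}{3}
\E[\phi_{xx}]&=-X_j,&\qquad\E[\phi_x^2]&=\alpha X_j,&\qquad
\E[x_j\phi_x]&=-\alpha,\\
\E[\phi_{\xi\xi}]&=-Y_j-Z_j,&\qquad\E[\phi_\xi^2]&=\alpha Y_j+\beta Z_j,&\qquad
\E[\xi_j\phi_\xi]&=\E[\xi_jh_\xi]=-\beta.
\end{alignat*}
The last column shows that $X_j>0$ and $Z_j>0$. The first column and
\eqref{sub} give
\begin{equation}\label{fisher}
X_j+Y_j+Z_j\le1.
\end{equation}
Hence $a_j\ge X_j$ and $a_j+c_j=\frac12(1+X_j-Y_j+Z_j)\le1$.

The definitions of $h$ and $\Psi$ give
$\partial_{\tau_j}\Phi=\E[\partial_{\tau_j}\phi]$. By \eqref{evol},
\[
\partial_{\tau_j}\Phi
=\Big(\alpha-\frac12\Big)(X_j-Y_j)+\Big(\frac12-\beta\Big)Z_j
+\beta-\alpha-\frac12 .
\]
By \eqref{ell} and \eqref{ajcj}, the right side is $\ell(a_j,c_j)$.
\end{proof}

For $p=q$, the sum of \eqref{fisher} over $j$ is a one-sided, vector-valued form
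of Carlen's identity \cite{C}.

\begin{proof}[Proof of Theorem \ref{T1}]
If $O$ is orthogonal, then $V[D_Of](x,\xi)=Vf(Ox,O\xi)$, so $D_O$ is an isometry
of $M^{p,q}$. By the singular value decomposition, we may assume that
$A=\diag(\lambda_1,\dots,\lambda_n)$. Put $\tau_j=\log\lambda_j$.

Suppose first that $p,q<\infty$ and $f\in\calP$. Since $\ell$ is affine, it takes
values in $[\mu_2,\mu_1]$ on $\Sigma$. Lemma \ref{key} therefore gives
$\mu_2\le\partial_{\tau_j}\Phi\le\mu_1$ everywhere, and
\[
\Phi(\tau,\alpha,\beta)-\Phi(0,\alpha,\beta)
\le\sum_{j=1}^n\max(\mu_1\tau_j,\mu_2\tau_j)
=\sum_{j=1}^n\log\Gamma_{p,q}(\lambda_j).
\]
Letting $\epsilon\to0$, we obtain
\[
\|D_Af\|_{M^{p,q}}\le\prod_{j=1}^n\Gamma_{p,q}(\lambda_j)\,\|f\|_{M^{p,q}}.
\]
This extends to infinite exponents by Lemma \ref{red} (1), and then to all
$f\in M^{p,q}$ by Lemma \ref{red} (2).

For the lower bound we test $D_A$ on tensor products of the Gaussians of Lemma
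\ref{gauss}, with $(p_0,q_0)=(p_1,q_1)=(p,q)$. By \eqref{GK} and the continuity
of $K_\lambda$ on $\Sigma$, the norm is at least
$\prod_j\max_\Sigma K_{\lambda_j}$. Since
\[
K_\lambda(0,1)=\lambda^{-\alpha},\qquad K_\lambda(1,0)=\lambda^{\beta-1},\qquad
K_\lambda(0,0)=\lambda^{\beta-2\alpha},
\]
this is at least $\prod_j\Gamma_{p,q}(\lambda_j)$.
\end{proof}

\begin{rem}\label{R1}
The norm defined by the window $g(\kappa t)$, $\kappa>0$, is a constant multiple
of $\|D_{1/\kappa}f\|_{M^{p,q}}$. Since $D_{1/\kappa}$ commutes with $D_A$,
Theorem \ref{T1} holds for all these windows.

For any equivalent quasi-norm on $M^{p,q}$, the corresponding operator norm
$\|\cdot\|'$ satisfies
\[
(\|D_\lambda\|')^k\ge\|D_{\lambda^k}\|'\ge C^{-1}\Gamma_{p,q}(\lambda)^{nk}
\qquad(k=1,2,\dots).
\]
Hence $\|D_\lambda\|'\ge\Gamma_{p,q}(\lambda)^n$, so the Gaussian window is
optimal.
\end{rem}

\section{The norm of dilations between different modulation spaces}\label{s4}

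We turn to Theorem \ref{T2}, keeping the notation of Section \ref{s3}. Two more
lemmas are needed. The first shows that the numbers $a_j,c_j$ also control the
derivatives of $\Phi$ in the exponents.

\begin{lem}\label{ent}
On $\R^n\times(0,\infty)^2$ we have
\[
\partial_\alpha\Phi\ge-\frac12\sum_{j=1}^n\log a_j,\qquad
\partial_\beta\Phi\ge-\frac12\sum_{j=1}^n\log c_j.
\]
\end{lem}

\begin{proof}
Differentiating $h=\alpha\log\int e^{\phi/\alpha}dx$ and
$\Psi=\beta\log\int e^{h/\beta}d\xi$, we get
\[
\partial_\alpha\Psi=-\E[\log\nu(x\,|\,\xi)],\qquad
\partial_\beta\Psi=-\int\nu_0\log\nu_0\,d\xi .
\]
For the density $\nu(\cdot\,|\,\xi)$, the number $\mathcal I_j$ of Lemma
\ref{LSI} is $p^2\int\phi_x^2\,\nu\,dx$. Its mean with respect to $\nu_0$ is
$pX_j$. Lemma \ref{LSI} and Jensen's inequality give
\[
\partial_\alpha\Psi\ge\frac12\sum_j\log\frac{2\pi e}{pX_j}
=\frac n2\log(2\pi e\alpha)-\frac12\sum_j\log X_j .
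\]
Since $\partial_\alpha\log N_{p,q}=-\frac n2\log(2\pi e\alpha)$ and $X_j\le a_j$,
the first inequality follows. For the density $\nu_0$ we have
$\mathcal I_j=qZ_j=qc_j$, and the second inequality follows from Lemma \ref{LSI}
in the same way.
\end{proof}

By \eqref{dG}, Gaussians satisfy the relations of Lemmas \ref{key} and \ref{ent}
with equality. We now construct a curve in the parameters along which the
logarithm of the norm of one Gaussian increases at least as fast as $\Phi$. From
here on $\tau$ is a scalar.

\begin{lem}\label{curve}
Let $\alpha_0>\alpha_1>0$, $\beta_0>\beta_1>0$ and $\theta=\log\lambda$. Assume
{\rm (a)}, {\rm (b)} or {\rm (c)} of Theorem \ref{T2}. Then there exist
$\omega=(a,c)\in\Sigma_+$, a piecewise $C^1$ curve $(\tau,\alpha,\beta)$ in
$\R\times(0,\infty)^2$ from $(0,\alpha_0,\beta_0)$ to $(\theta,\alpha_1,\beta_1)$,
and a function $m\ge0$ on the curve, such that $u=-\dot\alpha$ and
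$v=-\dot\beta$ are nonnegative and
\begin{gather}
u=2a(\tau)\big(m-\dot\tau(2\alpha-1)\big),\qquad
v=2c(\tau)\big(m-\dot\tau(\alpha-\beta)\big),\label{uv}\\
m\,\big(1-a(\tau)-c(\tau)\big)=0.\label{slack}
\end{gather}
In cases {\rm (a)} and {\rm (b)} we have $a+c=1$.
\end{lem}

\begin{proof}
The curve will consist of an arc on which $\tau=\theta s$, $0\le s\le1$, and a
segment on which $\tau$ is constant.

We first construct an arc for every $\omega\in\Sigma$. Put
\[
P=\theta(2\alpha-1),\qquad Q=\theta(\alpha-\beta),
\]
and let $m=P$ in case (a), $m=Q$ in case (b), and $m=0$ in case (c). Consider
the system
\[
\dot\alpha=-u=-2a(\theta s)(m-P),\qquad\dot\beta=-v=-2c(\theta s)(m-Q).
\]
If the hypothesis concerns $(\alpha_0,\beta_0)$, we prescribe this value at $s=0$
and set $\tau_*=\theta$. If it concerns $(\alpha_1,\beta_1)$, we prescribe that
value at $s=1$ and set $\tau_*=0$. The system is affine in $(\alpha,\beta)$, so
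it has a unique solution on $[0,1]$, which depends continuously on $\omega$.

By the definition of the regions, $m=\max(0,P,Q)$ at the prescribed end point. We
claim that this holds on all of $[0,1]$. It is trivial if $\theta=0$. Otherwise
we use $\dot P=-2\theta u$ and $\dot Q=\theta(v-u)$, together with the fact that
a solution of a homogeneous scalar linear equation keeps its sign.

In case (a), $u=0$. So $P$ is constant, and
$(P-Q)^{\textstyle\cdot}=-2\theta c(\theta s)(P-Q)$. Hence $P\ge0$ and $P\ge Q$
on $[0,1]$.

In case (b), $v=0$ and $(Q-P)^{\textstyle\cdot}=2\theta a(\theta s)(Q-P)$. So
$Q\ge P$ and $u\ge0$ on $[0,1]$. Since $\dot Q=-\theta u$, the function $Q$ is
smallest at $s=1$ if $\theta>0$, and at $s=0$ if $\theta<0$. This is the
prescribed end point, so $Q\ge0$.

In case (c), $\dot P=4\theta a(\theta s)P$, so $P\le0$ on $[0,1]$. Moreover,
\[
\frac d{ds}\Big(Q\exp\int_0^s2\theta c(\theta s')\,ds'\Big)
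=2\theta a(\theta s)P\exp\int_0^s2\theta c(\theta s')\,ds' .
\]
The function in parentheses is therefore largest at $s=0$ if $\theta>0$, and at
$s=1$ if $\theta<0$. This is again the prescribed end point, so $Q\le0$.

The claim is proved, and it shows that $m,u,v\ge0$ on the arc.

Next we choose $\omega$. The amounts by which the arc misses the other end point
are
\[
d_1(\omega)=\alpha_0-\alpha_1-\int_0^1u\,ds,\qquad
d_2(\omega)=\beta_0-\beta_1-\int_0^1v\,ds.
\]
By \eqref{flow}, $a(\tau_*)=w_1a$ and $c(\tau_*)=w_2c$, where $w_1,w_2$ are
positive continuous functions on $\Sigma$. Set
\[
y_1=\max(a+d_1/w_1,0),\quad y_2=\max(c+d_2/w_2,0),\quad M=\max(1,y_1+y_2).
\]
The map $\omega\mapsto(y_1,y_2)/M$ is continuous from $\Sigma$ to itself. Let
$\omega$ be a fixed point, which exists by Brouwer's theorem.

If $a=0$, then $u=0$, so $d_1>0$ and $y_1>0$, contradicting $y_1=Ma$. Thus
$a>0$, and likewise $c>0$. The fixed point equation now reads
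\begin{equation}\label{fix}
d_1=(M-1)\,a(\tau_*),\qquad d_2=(M-1)\,c(\tau_*).
\end{equation}
If $M>1$, then $M=y_1+y_2$, so $a+c=1$. In case (a) we have $u=0$ and $d_1>0$,
and in case (b) we have $v=0$ and $d_2>0$. So $M>1$ and $a+c=1$ in these two
cases. In case (c), $m=0$ on the arc. By \eqref{side}, condition \eqref{slack}
holds on the arc in every case.

Finally, we join the free end of the arc to the remaining end point by a segment
in the plane $\tau=\tau_*$, traversed in unit time. On it $\dot\tau=0$, $u=d_1$
and $v=d_2$. By \eqref{fix}, we have $u,v\ge0$, and \eqref{uv} and \eqref{slack}
hold with $m=(M-1)/2$. Since $\alpha$ and $\beta$ are nonincreasing on the whole
curve, they stay above the positive numbers $\alpha_1$ and $\beta_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Sigma'$ be the side $a+c=1$ of $\Sigma$ in cases (a) and (b), and let
$\Sigma'=\Sigma$ in case (c). By Lemma \ref{gauss} and tensor products,
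$K_\lambda(\omega)^n$ is, for each $\omega\in\Sigma_+$, the quotient of norms for
some $e^{-\zeta|t|^2/2}$, with $\zeta$ real if $a+c=1$. Since $K_\lambda$ is
continuous on $\Sigma$, it suffices to prove
\begin{equation}\label{goal}
\|D_\lambda f\|_{M^{p_1,q_1}}\le\max_{\Sigma'}K_\lambda^{\,n}\,
\|f\|_{M^{p_0,q_0}}.
\end{equation}
By Lemma \ref{red} (2), we may assume that $f\in\calP$.

Suppose first that $\alpha_0>\alpha_1>0$ and $\beta_0>\beta_1>0$. Take $\omega$
and the curve from Lemma \ref{curve}, and evaluate $\Phi$ at
$((\tau,\dots,\tau),\alpha,\beta)$. Since $u,v\ge0$, Lemmas \ref{key} and
\ref{ent} and formula \eqref{dG} give
\[
\frac d{ds}(\Phi-nG_\omega)\le\sum_{j=1}^n\Big\{
\dot\tau\big(\ell(a_j,c_j)-\ell(a(\tau),c(\tau))\big)
+\frac u2\log\frac{a_j}{a(\tau)}+\frac v2\log\frac{c_j}{c(\tau)}\Big\}.
\]
By the inequality $\log y\le y-1$ and \eqref{uv}, the $j$th term is at most
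\begin{align*}
&\Big(\dot\tau(2\alpha-1)+\frac u{2a(\tau)}\Big)(a_j-a(\tau))
+\Big(\dot\tau(\alpha-\beta)+\frac v{2c(\tau)}\Big)(c_j-c(\tau))\\
&\qquad=m\,\big(a_j+c_j-a(\tau)-c(\tau)\big)
\le m\,\big(1-a(\tau)-c(\tau)\big)=0.
\end{align*}
So $\Phi-nG_\omega$ is nonincreasing along the curve. Comparing the two ends,
using \eqref{GK} and letting $\epsilon\to0$, we obtain
\[
\|D_\lambda f\|_{M^{p_1,q_1}}\le K_\lambda(\omega)^n\|f\|_{M^{p_0,q_0}}.
\]
As $\omega\in\Sigma'$, this proves \eqref{goal}.

The general case follows by approximation. Each of the six regions is convex and
contains $(1/2,1/2)$. Move the pair named in the hypothesis slightly towards this
point; it stays in its region and its coordinates become positive. Then perturb
the other pair so that $\alpha_0>\alpha_1>0$ and $\beta_0>\beta_1>0$. Both
perturbations can be made arbitrarily small. The norms in \eqref{goal} converge
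by Lemma \ref{red} (1). With $0^0=1$, the function $K_\lambda$ is jointly upper
semicontinuous in $(a,c)$ and the exponents. Hence its maximum over the compact
set $\Sigma'$ is upper semicontinuous in the exponents, and \eqref{goal} passes
to the limit.
\end{proof}

\section{The norm of metaplectic operators}\label{s5}

We recall the facts needed for Theorem \ref{T3}; see \cite[Chapter 4]{Fo} and
\cite[Section 2]{CNT}. For $z=(x,\xi)$ let
$\pi(z)f(t)=e^{i\xi\cdot(t-x/2)}f(t-x)$. For a symplectic matrix $S$, the
metaplectic operator $\widehat S$ is the unitary operator, unique up to a
unimodular factor, with $\widehat S\pi(z)\widehat S^{-1}=\pi(Sz)$. It extends to
an automorphism of $\calS'$. Every $S$ can be written as
\[
S=O_1\diag(\Lambda^{-1},\Lambda)\,O_2,\qquad
\Lambda=\diag(\sigma_1,\dots,\sigma_n),
\]
where $O_1,O_2$ are symplectic and orthogonal. The middle factor corresponds to
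$(\det\Lambda)^{1/2}D_\Lambda$. If $O$ is symplectic and orthogonal, then
$\widehat Og$ is a unimodular multiple of $g$. Hence
$|V[\widehat Of](z)|=|Vf(O^{-1}z)|$, and $\widehat O$ is an isometry of every
$M^p$.

\begin{lem}\label{one}
Let $n=1$, $0<p_0\le p_1\le\infty$ and $\sigma\ge1$. Then
$\|\sigma^{1/2}D_\sigma\|_{M^{p_0}\to M^{p_1}}=k(\sigma)$.
\end{lem}

\begin{proof}
We apply Theorem \ref{T2} with $\beta_i=\alpha_i$. Condition (a) holds if
$\alpha_0\ge1/2$. Otherwise $\alpha_1\le1/2$, and (b) holds. So the norm is the
supremum of $\sigma^{1/2}K_\sigma(a,c)$ over
\[
a=\frac{e^y}{2\cosh y},\qquad c=\frac{e^{-y}}{2\cosh y},\qquad y\in\R.
\]
At these points $E_\sigma=J_\sigma^2$ and
$J_\sigma=\sigma\cosh(y+\log\sigma)/\cosh y$. Therefore
\[
\sigma^{1/2}K_\sigma(a,c)
=(2\cosh(y+\log\sigma))^{\alpha_1-1/2}(2\cosh y)^{1/2-\alpha_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
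By the decomposition above, it is enough to treat
$T=T_1\otimes\dots\otimes T_n$, where $T_j=\sigma_j^{1/2}D_{\sigma_j}$ acts in
the $j$th variable. The lower bound follows from Lemma \ref{one} by taking tensor
products.

For the upper bound we use induction on $n$ and Beckner's tensorization argument
\cite{B}. By Lemma \ref{red} (2), we may take $f\in\calP$. Write
$T=T'\otimes T_n$, $V=V'\otimes V_n$ and $z=(z',z_n)$, and put
$k'=\prod_{j<n}k(\sigma_j)$. We equip each $L^p$-norm below with the measure
$(p/2\pi)\,dx_j\,d\xi_j$ in every pair of variables, which accounts for
$N_{p,p}$. Then
\begin{align*}
\|Tf\|_{M^{p_1}}
&=\big\|\,\|(V'T'\otimes V_nT_n)f\|_{L^{p_1}_{z'}}\big\|_{L^{p_1}_{z_n}}
\le k'\big\|\,\|(V'\otimes V_nT_n)f\|_{L^{p_0}_{z'}}\big\|_{L^{p_1}_{z_n}}\\
&\le k'\big\|\,\|(V'\otimes V_nT_n)f\|_{L^{p_1}_{z_n}}\big\|_{L^{p_0}_{z'}}
\le k'\,k(\sigma_n)\|f\|_{M^{p_0}}.
\end{align*}
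The three inequalities are the induction hypothesis for fixed $z_n$, Minkowski's
inequality with exponent $p_1/p_0\ge1$, and Lemma \ref{one} for fixed $z'$.

Statement (1) follows because the quotient $\cosh(y+\log\sigma)/\cosh y$ has
infimum $\sigma^{-1}$ and supremum $\sigma$. Statement (2) follows from
\[
4\cosh y\,\cosh(y+\log\sigma)=2\cosh(2y+\log\sigma)+\sigma+\sigma^{-1},
\]
whose minimum is $2+\sigma+\sigma^{-1}$.
\end{proof}

\end{document}
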